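# Characterization of late echoes: A uniform waveform for individual pulses and the decay of the train

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a compact object has a reflecting surface instead of a horizon, its ringdown is followed by echoes. Correia and Cardoso wrote the $n$-th echo as a Dyson series and evaluated it for a delta barrier. How the echoes of a black hole barrier decay, widen and drift has been known mainly from fits. We determine the $n$-th echo at large $n$, with an error bound that is uniform in time and in the position of the wall, for a class of barriers that includes the Regge–Wheeler and Zerilli potentials. The pulse is a rising chirp. For quadrupole waves, generic data and a perfect mirror, its peak falls as $n^{-11/12}$, its energy falls as $n^{-3/2}$, its duration grows as $n^{2/3}$, and the spacing of the pulses approaches its limit as $n^{-1/3}$. All coefficients are found in closed form. We also sum the overlapping pulses. In a long cavity, the energy still to be radiated at retarded time $u$ falls as $u^{-1/2}$, and one formula describes the passage from this power law to quasinormal decay.

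## I. INTRODUCTION

### A. Echoes as a probe of horizons

The early ringdown of a compact object is produced near its photon sphere and says little about what lies further in. If a reflecting surface replaces the horizon, radiation is stored between the surface and the photon-sphere barrier and is released as a train of echoes [1,2]. A search for this train needs to know how its pulses evolve.

Mark and collaborators [3] expressed the train as a geometric series in black hole scattering amplitudes, which led to analytic templates [4]. Correia and Cardoso [5] represented the $n$-th pulse as a Dyson series for a general potential. Later work related individual pulses to higher-order poles at the quasinormal modes (QNMs) of the barrier [6], and developed a similar expansion for stars [7].

### B. The morphology of late echoes and purpose of this work

These representations do not say what the $n$-th term looks like when $n$ is large. Three of the questions raised in Ref. [5] have received only partial answers.

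- **Decay.** Wang and Afshordi [8] fitted the first few dozen echoes of a spinning remnant with Gaussian pulses. They found peaks close to $n^{-4/3}$, with an exponent that depends on the initial data. An approximate mode sum gives a power law for a thermally absorbing wall [9]. We know of no derivation for a perfect mirror.
- **Widening and delay.** Both were fitted in Ref. [8]. Dispersion by the barrier has been studied by expanding the spectrum of early echoes about a central frequency [10], and numerically through the spacing of resonances [11].
- **Passage to QNMs.** The long-lived modes are known at low frequency [2,4], and have been located rigorously, away from zero frequency, for compactly supported barriers [12]. This does not give the decay of the signal while many modes contribute.

We answer these questions for nonspinning objects. Section II obtains the late echoes (Theorem 1), their amplitude, width and delay, and the decay of the complete signal (Theorem 2). Section III evaluates the constants for Schwarzschild.

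The mechanism is a competition. Each bounce adds a phase of order $\omega^3$ and removes a fraction of order $\omega^{2\ell+2}$ of the energy, so dispersion wins over leakage. The same competition is familiar from convolution powers and finite-difference schemes [13], which guided our analysis. We also use an integral of Bethe's effective-range type [14].

## II. LATE ECHOES IN OPEN SYSTEMS

### A. Boundary conditions and assumptions

We use the model of Ref. [5],

$$-\partial_t^2\Psi+\partial_x^2\Psi-V(x)\Psi=0,\qquad x>-L, \tag{1}$$

with a wall of reflectivity

$$R(\omega)=-\eta\,e^{2i\omega L},\qquad \eta\in[-1,1]\setminus\{0\}. \tag{2}$$

The wall is Dirichlet for $\eta=1$ and Neumann for $\eta=-1$. We assume:

- $V$ is smooth and nonnegative on $\mathbb R$, and $V=O(e^{\kappa x})$ as $x\to-\infty$ for some $\kappa>0$.
- For an integer $\ell\ge1$ and some $\epsilon>0$, $V$ is holomorphic for large $\operatorname{Re}x$, where $U=V-\ell(\ell+1)/x^2=O(|x|^{-2-\epsilon})$.

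The initial data $\psi_0,\dot\psi_0$ are real, smooth and compactly supported in $x>-L_0$, and $L\ge L_0$. Let $F_0\sim x^{-\ell}$ be the decaying static solution, constructed in Sec. II C. We treat two cases:

- $m=0$ (generic data): $\int F_0\dot\psi_0\,dx\neq0$.
- $m=1$ (generic time-symmetric data): $\dot\psi_0=0$ and $\int F_0\psi_0\,dx\ne0$.

Throughout,

$$p=2\ell+2,\qquad q=\ell+1+m .$$

Constants $C,c>0$ and the symbols $O$, $o$, $\asymp$ are uniform in $L$ and $\eta$ unless stated otherwise.

### B. Summation of the Dyson series

The transform $\tilde\Psi=\int_0^\infty\Psi e^{i\omega t}dt$ obeys

$$\tilde\Psi''+(\omega^2-V)\tilde\Psi=I,\qquad I=i\omega\psi_0-\dot\psi_0 .$$

The Dyson series of Ref. [5] iterates the free Green's function $[e^{i\omega|x-x'|}+Re^{i\omega(x+x')}]/(2i\omega)$ on $x,x'>-L$. The $n$-th echo $\tilde\Psi_n$ is its part of order $R^n$. This kernel is bounded by $1/|\omega|$ for $\operatorname{Im}\omega\ge0$, so the series converges absolutely when also $|\omega|>\|V\|_{L^1}$. Late echoes have much lower frequencies, so we first sum the series.

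Set $V=0$ for $x<-L$. Let $f$ and $g$ be the homogeneous solutions with $f\sim e^{i\omega x}$ at $+\infty$ and $g=e^{-i\omega x}$ for $x\le-L$. For $x\le -L$ write $f=Ae^{i\omega x}+Be^{-i\omega x}$. The barrier, seen from inside, has amplitudes

$$\mathcal T=1/A,\qquad \mathcal R=B/A,$$

with $|\mathcal T|^2+|\mathcal R|^2=1$ for real $\omega\neq0$.

Without the wall, the solution $\tilde\Psi_o$ equals $Ze^{-i\omega x}$ for $x\le-L$ and equals $\hat h_of$ to the right of the data, where

$$Z=\frac{\mathcal T}{2i\omega}\int fI\,dx,\qquad \hat h_o=\frac{\mathcal T}{2i\omega}\int gI\,dx . \tag{3}$$

With the wall, $\tilde\Psi=\tilde\Psi_o+kf$, and the boundary condition reads $kA=R(Z+kB)$. Expanding $k$ in powers of $R$ gives

$$\tilde\Psi_n=\hat h_nf,\qquad \hat h_n=\mathcal TRZ\,\rho^{\,n-1},\qquad \rho=R\mathcal R . \tag{4}$$

This is the formula of Ref. [3]. It continues the Dyson series to the whole upper half-plane, where $A$ has no zeros because $V\geq0$.

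### C. The reflectivity at low frequencies

*The outgoing solution.* Let $\mathcal S$ be the sector $-\pi/8\le\arg\omega\le5\pi/8$. The purely centrifugal problem has the solutions $e_\pm(\omega x)$, where

$$e_\pm(z)=e^{\pm iz}\sum_{k=0}^{\ell}\frac{(\ell+k)!}{k!\,(\ell-k)!}\Big(\frac{\pm i}{2z}\Big)^k .$$

For $|\arg(x-X_1)|<\pi/4$, with $X_1$ large, consider

$$f(x)=e_+(\omega x)+\int K(x,y)U(y)f(y)\,dy, \tag{5}$$

$$K(x,y)=\frac{e_-(\omega x)e_+(\omega y)-e_+(\omega x)e_-(\omega y)}{2i\omega}.$$

The integral runs along the ray $y=x+te^{i\pi/4}$, $t>0$. On this ray $|y|^2\ge|x|^2+t^2$ and $\operatorname{Im}\omega(y-x)\ge c|\omega|t$.

With the weight $w(x)=(1+|\omega x|^{-1})^\ell|e^{i\omega x}|$ we have

$$|K(x,y)|\,w(y)\le C|y|\,w(x). \tag{6}$$

For $|\omega x|\ge1$, this follows from $|\omega K|\le Ce^{\operatorname{Im}\omega(y-x)}$. For $|\omega x|<1$, replace $e_-$ by the regular solution $j=e_--(-1)^\ell e_+$, which leaves $K$ unchanged. For $\operatorname{Im}z\ge-1$ it satisfies $|j(z)|\le C\min(1,|z|)^{\ell+1}e^{\operatorname{Im}z}$. The two terms of $K$ then contribute at most $C|x|w(x)$ and $C|y|w(x)$.

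Since $\int|yU|\,dt=O(|x|^{-\epsilon})$, iteration of Eq. (5) converges uniformly in the weighted norm. It yields the outgoing solution, holomorphic in $x$ and $\omega$. Normalize it as $F=(-i\omega)^\ell f/(2\ell-1)!!$, so that

$$|F|\le C|x|^{-\ell}(1+|\omega x|)^\ell|e^{i\omega x}| . \tag{7}$$

By dominated convergence in each iterate, $F$ tends to a static solution $F_0=x^{-\ell}[1+O(|x|^{-\epsilon})]$ as $\omega\to0$ in $\mathcal S$. The differential equation extends this convergence to all real $x$. The remaining part of the upper half-plane is covered by $f(x,-\bar\omega)=\overline{f(x,\omega)}$.

Let $W[\phi,\chi]=\phi\chi'-\phi'\chi$. Then $W[F_0,F]'=-\omega^2F_0F$. Fix a real $X>X_1$. On the ray from $X$, Eq. (7) gives $|F_0F|\le C|y|^{-2\ell}$ for $|\omega|\le1$, and this is integrable. We may therefore integrate along the ray, let $\omega\to0$, and rotate the ray back to the real axis. For every fixed $x\geq-L$,

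$$W[F_0,F](x)=\omega^2\Big[\int_x^\infty F_0^2\,dy+o(1)\Big]. \tag{8}$$

*The static solution.* Because $V\ge0$, the function $F_0$ is positive, convex and decreasing. Choose $c_0>0$ so that $v=c_0F_0$ equals $a-x$ for $x\le-L$. This also defines $a$. Put

$$T=2(L+a),\qquad \tau=\frac{2c_0}{(2\ell-1)!!},\qquad \beta=6\int_{-\infty}^{\infty}\big[v^2-(a-x)_+^2\big]dx . \tag{9}$$

Put also $Z_0=\int v\dot\psi_0\,dx$ if $m=0$, and $Z_0=\int v\psi_0\,dx$ if $m=1$.

We have $T=2v(-L)>0$. Convexity gives $v\geq a-x$, and $v>0$, so

$$\beta>0 .$$

The exponential decay of $V$ makes $a,\tau,\beta,Z_0$ continuous on $L_0\le L\le\infty$. They are therefore bounded, and $\tau,\beta,|Z_0|$ are bounded away from zero.

*The amplitudes.* Volterra iteration from the left shows that $g$ and $g'$ are holomorphic near $\omega=0$, with bounds on compact $x$-intervals that are uniform in $L$. Let $G_\pm=W[g(\cdot,\pm\omega),F(\cdot,\omega)]$. Then $G_\pm\to-1/c_0$ as $\omega\to0$, and

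$$\mathcal T=-\frac{2(-i\omega)^{\ell+1}}{(2\ell-1)!!\,G_+},\qquad \mathcal R=-\frac{G_-}{G_+},\qquad Z=\frac1{G_+}\int FI\,dx .$$

It follows that

$$\mathcal T=\tau(-i\omega)^{\ell+1}[1+o(1)],\qquad Z=Z_0(-i\omega)^m[1+o(1)]. \tag{10}$$

For the phase of $\mathcal R$, let $d(\omega)=-F/F'$ at $x=-L$. Matching to plane waves and using Eq. (8) give

$$-\mathcal Re^{2i\omega L}=e^{2i\arctan(\omega d)},\qquad d=\frac T2+\omega^2\int_{-L}^\infty v^2dx+o(\omega^2).$$

Since $(T/2)^3/3=\int_{-L}^\infty(a-x)_+^2dx$, the function $\varrho=-\mathcal Re^{-2i\omega a}$ satisfies

$$\log\varrho=\tfrac i3\beta\omega^3+o(\omega^3). \tag{11}$$

To see that this remainder is uniform in $L$, evaluate $G_\pm$ at $x=X$. There $F'/F$ is independent of $L$, and by Eq. (8) it is a polynomial in $\omega^2$ up to $o(\omega^2)$. Since $g(X,\omega)-g(X,-\omega)$ and its $x$-derivative are $O(\omega)$, this remainder changes $G_-/G_+$ only by $o(\omega^3)$.

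For small $\omega>0$ write $\varrho=e^{i\Phi-\Lambda}$, with $\Phi$ and $\Lambda$ real. Flux conservation gives

$$\Lambda=-\tfrac12\log\big[1-\mathcal T(\omega)\overline{\mathcal T(\bar\omega)}\big].$$

The right side, like $\log\varrho$, $\mathcal T$ and $Z$, is holomorphic for small $\omega$ in a sector around the positive axis. By Cauchy's estimates, all these expansions can be differentiated any number of times.

*Other frequencies.* Take a thin half-strip around $[\omega_1,\infty)$, with $\omega_1>0$. There $f$, $g$, $f'/\omega$ and $g'/\omega$ are holomorphic and uniformly bounded on compact $x$-intervals. This follows from Eq. (5) and from Volterra iteration about plane waves. Hence $A$, $B$ and their derivatives are bounded on $[\omega_1,\infty)$, where also $|A|\ge1$ and $|\mathcal R|^2=1-|A|^{-2}\le1-c$. The integrals in Eq. (3) decay faster than any power, as one sees by inserting $f=\omega^{-2}(V-\partial_x^2)f$, or the same identity for $g$, and integrating by parts repeatedly.

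We collect these facts, with $Q=-\mathcal TZe^{-2i\omega a}$.

**Proposition 1.** *The $n$-th echo is $\hat h_n=\eta^ne^{in\omega T}Q\varrho^{\,n-1}$. As $\omega\to0^+$,*

$$\Phi\simeq\tfrac13\beta\omega^3,\qquad \Lambda\simeq\tfrac12\tau^2\omega^p,\qquad Q\simeq-\tau Z_0(-i\omega)^q, \tag{12}$$

*where $\simeq$ means that the relative error tends to zero together with all its derivatives $(\omega\partial_\omega)^k$. Also $(\omega\partial_\omega)^k\hat h_o=O(\omega^{q-1})$. For $\omega\ge\omega_1>0$ we have $|\varrho|\le1-c$, all derivatives of $\varrho$ are bounded, and $Q$, $\hat h_o$ and their derivatives decay faster than any power.*

We fix $\omega_0$ so small that $\Phi''\asymp\omega$, $\Lambda\asymp\omega^p$ and $|Q|\asymp\omega^q$ on $(0,2\omega_0]$.

### D. Inversion into the time domain

We observe at null infinity, so $h_n(u)=\lim_{x\to\infty}\Psi_n(u+x,x)$. The prompt signal $h_o$ and the full signal $h$ are defined in the same way.

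Fix $L$ for the moment. The usual high-frequency estimates for integrable potentials give $A\to1$ and $\rho\to0$ in the upper half-plane. The maximum principle then gives $|\rho|<1$ in the closed half-plane, except possibly at $\omega=0$. Near that point $|1-\rho|\ge c|\omega|$, by Eq. (11).

All the transforms above decay rapidly in horizontal strips, so the inversion contour can be lowered to the real axis. The bound $|f|\le Cw$ lets us take $x\to\infty$ by dominated convergence, which gives

$$h_n(u)=\frac1\pi\operatorname{Re}\int_0^\infty\hat h_n(\omega)e^{-i\omega u}d\omega . \tag{13}$$

On a high enough contour $|\rho|\le1/2$. Hence $h=h_o+\sum_nh_n$ converges, with its derivatives, on bounded intervals of $u$. The sum over $n>N$ has transform $\hat h_1\rho^N/(1-\rho)$.

The scales of the $n$-th echo are a frequency, a duration, their product and an amplitude:

$$\omega_n=(\tau^2n)^{-1/p},\quad D_n=n\beta\omega_n^2,\quad \lambda_n=\omega_nD_n,\quad \mathcal A_n=\frac{\tau|Z_0|\,\omega_n^{q-1/2}}{\sqrt{\pi\beta n}} . \tag{14}$$

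Since $p>3$, $\lambda_n\propto n^{1-3/p}$ diverges.

Put $s=u-nT$. For $0<s<n\Phi'(\omega_0)$ there is a unique $\omega_s\in(0,\omega_0)$ with $n\Phi'(\omega_s)=s$. Define

$$h_n^{\rm ch}(u)=\sqrt{\frac{2}{\pi n\Phi''(\omega_s)}}\;\operatorname{Re}\Big[e^{i\pi/4}\,\hat h_n(\omega_s)\,e^{-i\omega_su}\Big], \tag{15}$$

and set $h_n^{\rm ch}=0$ for other $s$. The stationary point merges with $\omega=0$ as $s\to0$, so a uniform comparison with Eq. (13) needs some care.

We use stationary phase in the following form [15]. Let $b$ be smooth and supported in $[1/2,2]$. Let $\varphi$ range over a bounded subset of $C^\infty[1/4,4]$ with $\varphi''\ge c$. For $\xi\ge1$, and uniformly in real $\nu$,

$$\int b\,e^{i\xi(\varphi-\nu y)}dy=\sqrt{\frac{2\pi}{\xi\varphi''}}\;b\,e^{i\xi(\varphi-\nu y)+i\pi/4}\Big|_{\varphi'(y)=\nu}+O\big(\xi^{-3/2}\|b\|_{C^4}\big). \tag{16}$$

The first term is zero if there is no stationary point in the support.

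Factor out $\eta^n$ and insert in Eq. (13) a smooth partition of unity,

$$1=\chi_\infty(\omega)+\sum_\mu\chi(\omega/\mu),\qquad \mu=\omega_0/2,\ \omega_0/4,\ \dots$$

Here $\chi$ is supported in $[1/2,2]$ and $\chi_\infty$ in $[\omega_0/2,\infty)$. By Proposition 1, $\chi_\infty$ contributes $O(e^{-cn})$ to both Eq. (13) and Eq. (15).

In the piece $\mu$, substitute $\omega=\mu y$. The piece becomes $\mu^{q+1}$ times an integral of the form (16), with

$$\xi=n\mu^3,\qquad \varphi=\mu^{-3}\Phi(\mu y),\qquad \nu=\frac{s}{n\mu^2},\qquad b=\chi(y)\,\mu^{-q}\,\frac{Q}{\varrho}\,e^{-n\Lambda}.$$

Proposition 1 gives the hypotheses on $\varphi$, and it gives $\|b\|_{C^k}\le C_ke^{-cn\mu^p}$. The stationary terms add up to Eq. (15), because the cutoffs sum to one at $\omega_s$.

For $\xi<1$ we bound the integral and the stationary term separately. These pieces contribute at most

$$C\sum_{\mu<n^{-1/3}}\big(\mu^{q+1}+n^{-1/2}\mu^{q-1/2}\big)\le Cn^{-(q+1)/3}.$$

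For $\xi\geq1$ the errors in Eq. (16) add up to at most

$$Cn^{-3/2}\sum_{\mu\ge n^{-1/3}}\mu^{q-7/2}e^{-cn\mu^p}.$$

If $q\le3$, the smallest $\mu$ dominates and this is $O(n^{-(q+1)/3})$. If $q\ge4$, the terms with $\mu\asymp\omega_n$ dominate and it is $O(\mathcal A_n/\lambda_n)$. Note that $n^{-(q+1)/3}\asymp\mathcal A_n\lambda_n^{-(2q-1)/6}$.

Finally, put $y=\sqrt{s_+/D_n}$. For $y$ in a compact subset of $(0,\infty)$, Eq. (12) gives $\omega_s=\omega_ny\,[1+o(1)]$ and $n\Lambda(\omega_s)\to y^p/2$. For all $y$, $|\eta^{-n}h_n^{\rm ch}|\le C\mathcal A_ny^{q-1/2}e^{-cy^p}$. We have proved our main result.

**Theorem 1.** *For all $n\ge1$ and $L\ge L_0$,*

$$\sup_{u\in\mathbb R}\big|h_n(u)-h_n^{\rm ch}(u)\big|\le C|\eta|^n\mathcal A_n\,\lambda_n^{-\min\{1,\,(2q-1)/6\}} . \tag{17}$$

*As $n\to\infty$, uniformly in $s$ and $L$,*

$$\boxed{\,h_n(nT+s)=-\operatorname{sgn}(Z_0)\,\eta^n\mathcal A_n\Big[y^{\,q-1/2}e^{-y^p/2}\cos\theta_n(s)+o(1)\Big]\,} \tag{18}$$

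*where $y=\sqrt{s_+/D_n}$ and $\theta_n=s\omega_s-n\Phi(\omega_s)+(2q-1)\pi/4$. Where $\omega_s$ is undefined, $\theta_n$ is arbitrary.*

The instantaneous frequency is $\theta_n'(s)=\omega_s$, which is $\sqrt{s/(n\beta)}$ to leading order. A late echo is therefore a rising chirp. Its envelope is universal: the potential and the data enter only through $\ell$, $m$ and the scales (14).

The same decomposition describes the front of the pulse. For $s=(n\beta)^{1/3}\zeta$ with $\zeta$ bounded, the pieces with large $\xi$ have no stationary point and are $O(\mu^{q+1}\xi^{-k})$ for every $k$. We can therefore take the limit piece by piece:

$$h_n=-\eta^n\tau Z_0\,(n\beta)^{-(q+1)/3}\Big[\frac{d^q}{d\zeta^q}\operatorname{Ai}(-\zeta)+o(1)\Big]. \tag{19}$$

Since $h_n^{\rm ch}$ vanishes for $\zeta<0$, this shows that the rate in Eq. (17) is sharp for $q\le3$.

### E. Amplitude, width and delay

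*Peak.* The envelope in Eq. (18) is largest at $y^p=(2q-1)/p$. The local period of the cosine is $O(D_n/\lambda_n)$, which is much shorter than the envelope. Thus

$$\max_u|h_n|=|\eta|^n\mathcal A_n\Big(\frac{2q-1}{ep}\Big)^{\frac{2q-1}{2p}}[1+o(1)],\qquad \mathcal A_n\propto n^{-1-\frac{2m-1}{4\ell+4}} . \tag{20}$$

The barrier contributes a power of $n$. An exponential factor appears only if the wall absorbs.

*Energy.* Use Plancherel's theorem and substitute $\omega=\omega_ny$. Dominated convergence gives

$$E_n=\int\dot h_n^2\,du=\eta^{2n}\,\frac{\tau^2Z_0^2}{\pi p}\,\Gamma\Big(\frac{2q+3}{p}\Big)\,\omega_n^{2q+3}\,[1+o(1)] . \tag{21}$$

The normalized energy spectrum tends to a density proportional to $y^{2q+2}e^{-y^p}$, whose moments are

$$\gamma_k=\Gamma\Big(\frac{2q+3+k}{p}\Big)\Big/\,\Gamma\Big(\frac{2q+3}{p}\Big).$$

*Width.* Let $\bar u_n$ and $\Delta_n$ be the mean and standard deviation of $u$ with the weight $\dot h_n^2/E_n$. Let $\langle\cdot\rangle$ denote the average over $0<\omega<\omega_0$ with weight $\omega^2|Q|^2e^{-2(n-1)\Lambda}$. Multiplication by $u$ acts as $-i\partial_\omega$, so

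$$\bar u_n-nT=\big\langle(n-1)\Phi'+(\arg Q)'\big\rangle+O(e^{-cn}). \tag{22}$$

Similarly, up to an exponentially small term, $\Delta_n^2$ is the variance of the quantity in brackets plus the mean square of $\partial_\omega\log|\omega\hat h_n|$. That mean square is $O(\omega_n^{-2})=o(D_n^2)$. Also $(\arg Q)'=o(1/\omega)$ by Eq. (12). Therefore

$$\bar u_n=nT+\gamma_2D_n[1+o(1)],\qquad \Delta_n=\sqrt{\gamma_4-\gamma_2^2}\;D_n[1+o(1)], \tag{23}$$

with $D_n\propto n^{\ell/(\ell+1)}$.

*Delay.* Treat $n$ as continuous in the average in Eq. (22), and use $\partial_n\langle\phi\rangle=-2\operatorname{cov}(\phi,\Lambda)$. The term with $\arg Q$ has derivative $o(1/(n\omega_n))=o(\omega_n^2)$. In the limiting density, $\operatorname{cov}(y^2,y^p)=2\gamma_2/p$. Integrating from $n$ to $n+1$ gives

$$\bar u_{n+1}-\bar u_n=T+\frac{\ell}{\ell+1}\,\gamma_2\,\beta\omega_n^2\,[1+o(1)] . \tag{24}$$

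These formulas have three consequences.

- The constant spacing found in Ref. [5] holds only in the limit. The spacing approaches $T$ from above, as $n^{-1/(\ell+1)}$, and the accumulated drift is unbounded.
- The widening is caused by dispersion. The loss of high frequencies alone would give a duration of order $1/\omega_n$, which is smaller by the factor $\lambda_n$. The ratio of bandwidth to mean frequency tends to a nonzero constant.
- Unchirped templates eventually fail. For any template $k$,
$$|(h_n,k)|^2\le\|h_n\|_\infty\|\hat h_n\|_\infty\,\|k\|_1\|\hat k\|_1/2\pi ,$$
and our estimates give $\|h_n\|_\infty\|\hat h_n\|_\infty\asymp\lambda_n^{-1/2}\|h_n\|_2^2$. The ratio $\|k\|_1\|\hat k\|_1/\|k\|_2^2$ is the same for all Gaussians with a constant complex carrier. Their best normalized overlap with $h_n$, in white noise, is therefore $O(\lambda_n^{-1/4})$.

### F. The complete signal and QNMs

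The pulses overlap once $D_n$ exceeds $T$, so we must also control their sum. In this subsection $|\eta|=1$.

*Localization.* Up to a constant phase, the transform of $s^qh_n$ with respect to $s$ is $\partial_\omega^q(Q\varrho^{n-1})$. There are no boundary terms at $\omega=0$, because the lower derivatives vanish there.

In the decomposition of Sec. II D, the prefactor $\mu^{q+1}$ is now replaced by $\mu(1+\xi)^q$. By Eq. (16), each oscillatory integral is $O((1+\xi)^{-1/2}e^{-cn\mu^p})$. The sum over $\mu$ is $O(\omega_n\lambda_n^{q-1/2})=O(\mathcal A_nD_n^q)$.

For the corresponding $L^2$ estimate we use, for $\omega<\omega_0$,

$$|\partial_\omega^q(\omega Q\varrho^{n-1})|\le C\omega(1+n\omega^3)^qe^{-cn\omega^p}.$$

Higher frequencies are again exponentially small. Thus

$$|s^qh_n|\le C\mathcal A_nD_n^q,\qquad \|s^q\dot h_n\|_2\le Cn^q\omega_n^{3q+3/2}. \tag{25}$$

The same integration by parts gives $|u^{q-1}h_o|\le C$ and $\|u^q\dot h_o\|_2\le C$.

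*Separated pulses.* We have $\mathcal A_nD_n^q\propto n^{\alpha}$, where $\alpha=q-\frac12-(3q-\frac12)/p$ satisfies $0<\alpha<q-1$. Hence $\sum_{n\ne N}n^\alpha|n-N|^{-q}\le CN^\alpha$. Also $N^{1-q}\le C\mathcal A_N$. Summing Eq. (25) gives

$$|h(u)-h_N(u)|\le C\mathcal A_N\big[(D_N/T)^q+T^{-1}\big]\qquad\text{for }|u-NT|\le T/2. \tag{26}$$

*Overlapping pulses.* Now let $T\to\infty$ and $N\to\infty$, with $N/T^p$ bounded. Define

$$\Sigma(N)=\frac{2Z_0^2}{T}\sum_{k\ge1}\Omega_k^{2m+2}e^{-N\tau^2\Omega_k^p},\qquad \Omega_k=\begin{cases}2k\pi/T,&\eta=1,\\ (2k-1)\pi/T,&\eta=-1.\end{cases}$$

Since $T\omega_N\ge c$, we have $\Sigma(N)\asymp\omega_N^{2m+3}$.

Let $S_N=\sum_{n>N}\dot h_n$. Because $|\mathcal T|^2=1-|\rho|^2$, its energy is exactly

$$\|S_N\|_2^2=\frac1\pi\int_0^\infty\omega^2|Z|^2|\rho|^{2N}P\,d\omega,\qquad P=\frac{1-|\rho|^2}{|1-\rho|^2}. \tag{27}$$

The range $\omega>\omega_0$ contributes $O(e^{-cN})$. For $\omega<\Omega_1/2$ we have $|1-\rho|\ge c\,\omega T$, so that range contributes $O(T^{-p-2m-3})$. Both are $o(\Sigma(N))$.

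Divide the remaining range into cells in which $\vartheta=\arg\rho$ runs over $[-\pi,\pi]$, one cell for each $\Omega_k$. In cell $k$ we have $\omega\asymp\Omega_k$, $d\omega=[1+O(1/T)]\,d\vartheta/T$, and

$$P=\frac{\sinh\Lambda}{\cosh\Lambda-\cos\vartheta}\le\frac{C\,\Omega_k^p}{\Omega_k^{2p}+\vartheta^2}. \tag{28}$$

The cell contributes at most $CT^{-1}\Omega_k^{2m+2}e^{-cN\Omega_k^p}$. The cells with $\Omega_k>Y\omega_N$ therefore give a fraction of $\Sigma(N)$ that tends to zero uniformly as $Y\to\infty$.

In the other cells $\Omega_k\to0$. By Eq. (28), the part $|\vartheta|>\Omega_k^{p/2}$ carries a vanishing share of $P\,d\vartheta$. In the rest of the cell, $\omega=\Omega_k[1+o(1)]$ and $\Lambda=\frac12\tau^2\Omega_k^p[1+o(1)]$, so $P\,d\vartheta$ has mass $2\pi+o(1)$. Consequently

$$\|S_N\|_2^2=\Sigma(N)\,[1+o(1)]. \tag{29}$$

It remains to trade the echo number for time. Put $u=NT$ with $N$ real, fix a small $\delta>0$, and let $N_\pm=\lfloor(1\pm\delta)N\rfloor$ and $J=N_+-N_-$.

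The energy of $S_{N_-}-S_{N_+}$ is given by Eq. (27) at $N_-$, with the extra factor $|1-\rho^J|^2\le\min(4,J^2|1-\rho|^2)$. In cell $k$,

$$\int P\,|1-\rho^J|^2d\vartheta\le C\Omega_k^p\int\min(\vartheta^{-2},J^2)\,d\vartheta\le CJ\Omega_k^p .$$

Summing over the cells gives

$$\|S_{N_-}-S_{N_+}\|_2^2\le[C\delta+o(1)]\,\Sigma(N). \tag{30}$$

Let $1_>$ and $1_<$ restrict to times after and before $u$. Then

$$1_>\dot h-S_{N_+}=1_>(S_{N_-}-S_{N_+})+1_>\Big(\dot h_o+\sum_{n\le N_-}\dot h_n\Big)-1_<S_{N_+}.$$

For $n\le N_-$ or $n>N_+$ we have $|u-nT|\ge c_\delta T\max(n,N)$. By Eq. (25), the last two terms have norm at most

$$Cu^{-q}+\frac{C_\delta}{T^{q}}\sum_{n\ge1}\frac{n^q\,\omega_n^{3q+3/2}}{\max(n,N)^q}\le Cu^{-q}+C_\delta\,\omega_N^{\,q+2m+3/2}=o\big(\Sigma(N)^{1/2}\big).$$

Here we used $1<(3q+3/2)/p<q+1$. Finally, $\Sigma(N_+)=\Sigma(N)[1+O(\delta)]$. Combining Eqs. (29) and (30) and letting $\delta\to0$ completes the proof of the following result.

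**Theorem 2.** *Let $|\eta|=1$.*

*(i) If $T\to\infty$, $N\to\infty$ and $N/T^{(\ell+1)/\ell}\to0$, then the complete signal $h$ obeys Eq. (18), with $n=N$, throughout $|u-NT|\le T/2$.*

*(ii) If $T\to\infty$ and $u/T\to\infty$ with $u/T^{p+1}$ bounded, then the energy radiated after time $u$ is*

$$\boxed{\,\mathcal E(u)=\int_u^\infty\dot h^2\,du'=\frac{2Z_0^2}{T}\sum_{k\ge1}\Omega_k^{2m+2}\,e^{-\tau^2\Omega_k^p\,u/T}\;[1+o(1)]\,} \tag{31}$$

When $u/T^{p+1}\to0$, the sum becomes an integral:

$$\mathcal E(u)=\frac{Z_0^2}{\pi p}\,\Gamma\Big(\frac{2m+3}{p}\Big)\Big(\frac{T}{\tau^2u}\Big)^{\frac{2m+3}{p}}[1+o(1)] . \tag{32}$$

This power law continues long after the pulses have merged. It ends near $u_*=T/(\tau^2\Omega_1^p)$, where the first term of Eq. (31) takes over. The decay rates in Eq. (31) are those of the known long-lived QNMs [2,4], which to leading order are $\Omega_k-i\tau^2\Omega_k^p/(2T)$. Polynomial and exponential decay are thus two limits of one formula.

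## III. THE SCHWARZSCHILD POTENTIALS

### A. The static solution

Set $2M=1$ and $x=r+\log(r-1)$. For spin $\sigma=0,1,2$ and $\ell\ge\max(1,\sigma)$, the Regge–Wheeler potential

$$V=\Big(1-\frac1r\Big)\Big[\frac{\ell(\ell+1)}{r^2}+\frac{1-\sigma^2}{r^3}\Big]$$

is positive and is $O(e^x)$ near the horizon. For large $\operatorname{Re}x$, iteration of $r=x-\log(r-1)$ gives a holomorphic solution $r=x+O(\log|x|)$. Hence $U=O(|x|^{-3}\log|x|)$, and our assumptions hold. The same reasoning applies to the Zerilli potential.

We give the constants for $L=\infty$; finite $L$ changes them by exponentially small amounts. A series in $1/r$ gives

$$F_0=r^{-\ell}\,{}_2F_1(\ell+1-\sigma,\ \ell+1+\sigma;\ 2\ell+2;\ 1/r).$$

Let $H_k$ be the harmonic numbers. The logarithmic behavior of this function at $r=1$ yields

$$a=1-H_{\ell+\sigma}-H_{\ell-\sigma},\qquad \tau=\frac{2\,(\ell+\sigma)!\,(\ell-\sigma)!}{(2\ell+1)!\,(2\ell-1)!!}. \tag{33}$$

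This value of $\tau$ reproduces the classical low-frequency absorption probability [16].

### B. The dispersion coefficient

For $\ell=\sigma=2$, put $z=1/r$ and $w(z)=\sum_{j\ge5}z^j/j$. Then $v=z^{-3}w$ and $|dx|=dz/[z^2(1-z)]$. We use

$$\frac{1}{z^8(1-z)}=w'(z)+\sum_{k=-8}^{3}z^k .$$

The term $w'$ integrates to $w^3/3$ and cancels the subtraction in Eq. (9). This leaves

$$\frac\beta6=\sum_{k=-8}^3\int_0^1z^kw^2\,dz .$$

For $k\neq-1$, integrate by parts with the primitive $(z^{k+1}-1)/(k+1)$. The moments $J_i=\int_0^1z^iw\,dz$ equal $(H_{i+5}-H_4)/(i+1)$, except for $J_{-1}=\zeta(2)-205/144$. We obtain

$$\frac\beta6=\sum_{i,j\ge5}\frac1{ij(i+j)}+2\sum_{i=0}^3(H_4-H_i)J_{4+i}+2\sum_{i=1}^7(H_7-H_{i-1})J_{4-i}.$$

Euler's sum $\sum_{i,j\geq1}1/[ij(i+j)]=2\zeta(3)$ evaluates the first term. The three terms are

$$2\zeta(3)-\frac{16909}{8064},\qquad \frac{83213}{72576},\qquad \frac{107}{105}\zeta(2)+\frac{10349}{12096}.$$

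Restoring units,

$$T=2L-\frac{13}{3}M,\qquad \tau=\frac{16}{15}M^3,\qquad \beta=\Big[96\,\zeta(3)+\frac{856\pi^2}{105}-\frac{491}{108}\Big]M^3\approx191.3\,M^3. \tag{34}$$

For $\ell=2$, Chandrasekhar's transformation [17] to the Zerilli equation preserves $\mathcal T$ and multiplies $\mathcal R$ by $(1-iM\omega/2)/(1+iM\omega/2)$. Polar waves therefore have the same $\tau$, with $T$ smaller by $M$ and $\beta$ larger by $M^3/4$.

### C. Echoes

For axial quadrupole waves and a perfect mirror, Eqs. (20)–(24) and (32) give the following asymptotic laws.

| Quantity | Generic data ($m=0$) | Power for $m=1$ |
|---|---|---|
| Peak amplitude | $0.0252\,\lvert Z_0\rvert M^{-1}\,n^{-11/12}$ | $n^{-13/12}$ |
| Energy $E_n$ | $\dfrac{5Z_0^2}{64\sqrt\pi M^3}\,n^{-3/2}$ | $n^{-11/6}$ |
| Frequency scale $\omega_n$ | $0.979\,M^{-1}n^{-1/6}$ | $n^{-1/6}$ |
| Duration $\Delta_n$ | $56.4\,M\,n^{2/3}$ | $n^{2/3}$ |
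| Spacing minus $T$ | $130\,M\,n^{-1/3}$ | $n^{-1/3}$ |
| Remaining energy $\mathcal E(u)$ | $\dfrac{5Z_0^2}{32\sqrt\pi M^3}\,(T/u)^{1/2}$ | $u^{-5/6}$ |

The pulses merge at $n$ of order $(T/M)^{3/2}$. The fundamental QNM takes over only at $n$ of order $(T/M)^6$.

These limits are approached slowly. The scale $\omega_n$ falls below the photon-sphere frequency only after a few hundred echoes, so the table should not be used for the first pulses. Equation (15) is more accurate because it keeps the exact barrier amplitudes. Its error relative to the peak is $O(n^{-5/12})$ for $m=0$ and $O(n^{-1/2})$ for $m=1$.

## IV. FINAL REMARKS

We have turned the Dyson-series representation of the $n$-th echo into an explicit late waveform with a uniform error bound. It fixes the decay, widening and drift of the pulses, and it sums to a decay law for the complete signal. The positivity of $\beta$ makes every late echo a rising chirp, for every barrier in our class.

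The delta barrier of Ref. [5] does not display this behavior. Its leakage is of order $\omega^2$, so $n\omega^3$ tends to zero on the surviving band. The chirp comes from the centrifugal tail, which suppresses leakage enough for dispersion to accumulate.

Our results concern one multipole, a nonspinning exterior and a wall of constant $\eta$. They cannot be compared directly with the exponent fitted in Ref. [8] for early echoes of a spinning object. Theorem 2 also stops short of $u/T^{p+1}\to\infty$, where the power-law tail of the exterior eventually matters. Natural extensions are to walls with frequency-dependent absorption and to Kerr, where superradiance moves the dominant frequency away from zero.

## References

[1] V. Cardoso, E. Franzin and P. Pani, Phys. Rev. Lett. **116**, 171101 (2016); V. Cardoso, S. Hopper, C. F. B. Macedo, C. Palenzuela and P. Pani, arXiv:1608.08637.

[2] V. Cardoso and P. Pani, Living Rev. Relativ. **22**, 4 (2019).

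[3] Z. Mark, A. Zimmerman, S. M. Du and Y. Chen, Phys. Rev. D **96**, 084002 (2017).

[4] A. Testa and P. Pani, arXiv:1806.04253; E. Maggio, A. Testa, S. Bhagwat and P. Pani, arXiv:1907.03091.

[5] M. R. Correia and V. Cardoso, arXiv:1802.07735.

[6] L. Hui, D. Kabat and S. S. C. Wong, arXiv:1909.10382.

[7] M. Ould El Hadj and S. R. Dolan, arXiv:2605.15429.

[8] Q. Wang and N. Afshordi, arXiv:1803.02845.

[9] Q. Wang, N. Oshita and N. Afshordi, arXiv:1905.00446.

[10] *Low-finesse scattering and non-stationary dispersive dynamics of gravitational wave echoes*, arXiv:2512.11917.

[11] C. Guigot, arXiv:2607.29273.

[12] M. Kaminaga, arXiv:2606.03256.

[13] E. Randles and L. Saloff-Coste, arXiv:1212.4700; J.-F. Coulombel, Ann. Math. Blaise Pascal **29**, 247 (2022).

[14] H. A. Bethe, Phys. Rev. **76**, 38 (1949).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorems 7.7.1 and 7.7.5.

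[16] A. A. Starobinsky and S. M. Churilov, Sov. Phys. JETP **38**, 1 (1974); D. N. Page, Phys. Rev. D **13**, 198 (1976).

[17] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Chap. 4.
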